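\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\LC}{\mathcal{L}_C}
\newcommand{\M}{\mathcal{M}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\LPF}{\mathrm{LPF}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\prv}{\mathrm{prev}}
\newcommand{\Flip}{\mbox{\sc Flip}}

\begin{document}

\title{Text fingerprinting with one sliding window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\noindent
{\small {\bf Abstract:}
The fingerprints of a text $s$ of length $n$ over $\sigma$ letters are the
alphabets of its substrings. Write $\F$ for the set of fingerprints. Write
$|\LC|$ for the number of distinct substrings that have an occurrence which
cannot be extended without enlarging its alphabet. Belazzougui, Kolpakov and
Raffinot proved that $\F$ can be computed in $O(n+|\LC|\log\sigma)$ worst-case
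time, by transforming the suffix tree into a participation tree. We give a short
proof in which one window slides over the text and always covers the leftmost
occurrence of a substring. Its alphabet passes through every fingerprint and
changes only $O(|\LC|)$ times.

We then derive their other bounds by short arguments, and improve three of them.
The working space of the worst-case algorithm drops to $O((n+|\F|)\log n)$ bits.
The Monte Carlo running time drops to $O(n+|\LC|)$. Whether a set $f$ is a
fingerprint can be decided in $O(|f|)$ time from
$|\F|(\log\sigma+\log\log\sigma+O(1))$ bits, asymptotically half of the earlier
space.}

\section{Introduction}

Throughout, $s=s_1..s_n$ is a text over $\Sigma=\{0,\ldots,\sigma-1\}$ in which
every letter occurs, and $\sigma\geq 2$. We surround it with two distinct
sentinels $s_0,s_{n+1}\notin\Sigma$. Let $C(i,j)=\{s_i,\ldots,s_j\}$, which is
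empty when $i>j$. The sets $C(i,j)$ with $1\leq i\leq j\leq n$ are the
{\em fingerprints} of $s$. They form the set $\F$.

\begin{definition}
An interval $[i,j]$ with $1\leq i\leq j\leq n$ is a {\em maximal location} of
$C(i,j)$, written $\langle i,j\rangle$, if neither $s_{i-1}$ nor $s_{j+1}$
belongs to $C(i,j)$. Maximal locations that spell the same string are
{\em copies}.
\end{definition}

\noindent
Let $\Loc$ be the set of maximal locations and $\LC$ the set of classes of
copies, so that $\sigma\leq|\F|\leq|\LC|\leq|\Loc|$. Text fingerprinting
comprises three problems:
\begin{enumerate}
\item build a representation of $\F$;
\item decide whether a query set $f$ belongs to $\F$;
\item list the $\occ$ maximal locations of a query set $f$.
\end{enumerate}

These problems arise in natural language processing and comparative genomics.
Amir et al.~\cite{AALS} solved Problem~1 with sliding windows and the naming
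technique of~\cite{KMR}. Didier et al.~\cite{DSST} lowered the time to
$O(n\sigma\log\sigma)$. Kolpakov and Raffinot obtained
$O(n+|\Loc|\log\sigma)$ in~\cite{KRa} and $O((n+|\LC|)\log\sigma)$
in~\cite{KRb}. Chan et al.~\cite{CYHW} answered the queries in
$O(|f|\log(\sigma/|f|))$ time, plus the size of the output. Belazzougui,
Kolpakov and Raffinot~\cite{BKR} improved the bounds for all three problems.
Their main theorem (Theorems 2 and 3 there) solves Problem~1 in
$O(n+|\LC|\log\sigma)$ worst-case time and
$O((n+|\LC|+|\F|\log\sigma)\log n)$ bits.

The proof in~\cite{BKR}, the only one we know of, cuts and contracts the suffix
tree in five steps to obtain a {\em participation tree}. Five lemmas relate the
paths of this tree to the fingerprints and to $\LC$. A separate algorithm builds
the tree in linear time, and the naming technique is then extended from lists to
trees.

We prove the theorem without this tree (Theorem~\ref{th:main}). We never group
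the copies. We skip every interval whose string has occurred earlier, whether
or not that earlier occurrence was maximal. The intervals that remain are closed
under extension, so a single window can move among them. Each letter entering
the window, after the first, is charged to a different class of copies. The
result is a plain list of $O(|\LC|)$ changes, to which list naming applies
directly.

We also recover the other bounds of~\cite{BKR} for the three problems. For
Problem~2, that paper decodes a candidate with a succinct static function and
verifies it in a second, top-down trie. We show that ordinary dictionaries make
the second trie unnecessary. Tables~\ref{tab:one} and~\ref{tab:two} compare the
results.

\begin{table}
\centering
\begin{tabular}{|l|l|l|}
\hline
Solution & Working space (bits) & Time\\
\hline
\cite{BKR}, worst case & $O((n+|\LC|+|\F|\log\sigma)\log n)$ & $O(n+|\LC|\log\sigma)$\\
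\cite{BKR}, expected & $O((n+|\F|\log\sigma)\log n)$ & $O(n+|\Loc|\log\sigma)$\\
\cite{BKR}, Monte Carlo & $O((n+|\F|)\log n)$ & $O(n+|\Loc|)$\\
\hline
Theorem~\ref{th:main}, worst case & $O((n+|\LC|)\log n)$ & $O(n+|\LC|\log\sigma)$\\
Theorem~\ref{th:less}, worst case & $O((n+|\F|)\log n)$ & $O(n+|\LC|\log\sigma)$\\
Theorem~\ref{th:mc}, Monte Carlo & $O((n+|\F|)\log n)$ & $O(n+|\LC|)$\\
\hline
\end{tabular}
\smallskip
\caption{Bounds for Problem 1.}
\label{tab:one}
\end{table}

\begin{table}
\centering
\begin{tabular}{|c|l|l|l|}
\hline
Problem & Solution & Space (bits) & Query time\\
\hline
2 & \cite{BKR} & $|\F|(2\log\sigma+\log e)(1+o(1))$ & $O(|f|)$\\
2 & Theorem~\ref{th:exist} & $|\F|(\log\sigma+\log\log\sigma+O(1))$ & $O(|f|)$\\
\hline
3 & \cite{BKR}, Theorem~\ref{th:report} & $O((n+|\LC|)\log n)$ & $O(|f|+\occ)$\\
\hline
\end{tabular}
\smallskip
\caption{Bounds for Problems 2 and 3.}
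\label{tab:two}
\end{table}

Several ingredients are known. The window moves on a move-to-front list of last
occurrences. A mirror image of this list appears in~\cite{BKR}, and maximal
locations are read off such a list in~\cite{BKRb}. Treating first occurrences
directly and recovering the others from their sources is the principle of
Lempel--Ziv indexing~\cite{KU}. The standard tools are collected and credited in
Section~\ref{sec:tools}.

Section~\ref{sec:main} proves the main theorem, using only
Lemmas~\ref{lem:lpf} and~\ref{lem:naming} from the tools.
Section~\ref{sec:query} treats Problems 2 and 3, Section~\ref{sec:less} reduces
the working space, and Section~\ref{sec:mc} gives the Monte Carlo algorithm.

Our model is the word RAM with word length $\Omega(\log n)$. In space bounds a
{\em word} means $O(\log n)$ bits, and logarithms are binary. A query is a
nonempty list of distinct letters in any order. In~\cite{BKR}, runs of equal
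letters are collapsed beforehand. We do not need this step, but our results apply
equally to the collapsed text.

\section{Tools}
\label{sec:tools}

\subsection{Hash Functions and Dictionaries}

We use Zobrist hashing~\cite{Zob}. A {\em random $b$-bit hash function} is
obtained by drawing an independent uniform $b$-bit string $r(\alpha)$ for each
letter $\alpha$, and setting $h(S)=\bigoplus_{\alpha\in S}r(\alpha)$. Inserting
or deleting a letter updates $h(S)$ by one exclusive or. Two distinct sets
collide with probability $2^{-b}$, as one sees by fixing $r$ everywhere except at
one letter of their symmetric difference.

A {\em dictionary} stores values under distinct keys from $[0,U-1]$, where
$\log U=O(\log n)$. In constant worst-case time it returns the value of a key, or
says that the key is absent. We quote two constructions.

\begin{lemma}
\label{lem:dict}
Let $1\leq m\leq U$, and consider a set of at most $m$ keys.
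\begin{enumerate}
\item {\rm\cite{FKS}} For values of $O(1)$ words, a dictionary of $O(m)$ words
can be built in $O(m)$ expected time.
\item {\rm\cite{RRR}} For values in $\Sigma$, there is a dictionary of
$m(\log(U/m)+\log\sigma+O(1))+O(\log U)$ bits.
\end{enumerate}
\end{lemma}

\noindent
For the second item, the structure of~\cite{RRR} stores $k$ keys in
$\lceil\log\binom{U}{k}\rceil+o(k)+O(\log\log U)$ bits. It recognizes the stored
keys and returns their ranks, which we use to index an array of values. For
$k\leq m$ we have $\log\binom{U}{k}\leq m\log(eU/m)$.

\subsection{Previous Factors}

For $1\leq q\leq n+1$, let $\LPF[q]$ be the length of the longest prefix of
$s_q..s_{n+1}$ that also starts at a position smaller than $q$. Let $\src(q)$ be
such a position, and put $\LPF[0]=0$.

\begin{lemma}[\cite{CI}]
\label{lem:lpf}
The arrays $\LPF$ and $\src$ can be computed in $O(n)$ worst-case time and
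$O(n)$ words.
\end{lemma}
\begin{proof}
Build the suffix tree of $s_0..s_{n+1}$ in linear time~\cite{Far}. Label each
node with the smallest suffix position below it. For $q\geq1$, climb from leaf
$q$ to the first node whose label is not $q$. This is the deepest ancestor shared
with an earlier suffix, so its string depth is $\LPF[q]$ and its label serves as
$\src(q)$. No edge is climbed twice. \qed
\end{proof}

\subsection{Fingerprint Trie}

Let $\F_0=\F\cup\{\emptyset\}$. A {\em fingerprint trie}~\cite{CYHW,BKR} is a
tree with one node for each set of $\F_0$, rooted at $\emptyset$. The parent of
$f\in\F$ is $f\setminus\{a(f)\}$ for some letter $a(f)\in f$, which labels the
edge between them. The trie occupies $O(|\F|)$ words, and it is our output for
Problem~1.

\subsection{Naming Technique}

To {\em flip} a letter in a set is to insert it if it is absent and to delete it
otherwise. The next lemma is the list naming of Didier et al.~\cite{DSST}, which
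we present as a merge sort.

\begin{lemma}
\label{lem:naming}
Given letters $x_1,\ldots,x_m$, let $S_0=\emptyset$ and let $S_t$ be $S_{t-1}$
with $x_t$ flipped. In $O((m+\sigma)\log\sigma)$ worst-case time and
$O(m+\sigma)$ words, one can give each time $t\in[0,m]$ a name in $[0,m]$ so that
$t$ and $u$ have the same name if and only if $S_t=S_u$.
\end{lemma}
\begin{proof}
A {\em history} of $A\subseteq\Sigma$ is the increasing list formed by $0$ and
the times $t$ with $x_t\in A$, with a name attached to each entry. The names are
smaller than the length of the list, and two entries $t,u$ share a name exactly
when $S_t\cap A=S_u\cap A$. For a single letter, the names $0,1,0,1,\ldots$ give
a history.

Given histories of disjoint sets $A$ and $B$, merge the two lists, keeping one
entry $0$. Give each entry $t$ the pair formed by the latest name at or before
$t$ in each history. Two entries have equal pairs exactly when their sets agree
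on $A$ and on $B$. Radix sort the pairs and replace each by its rank among the
distinct pairs. This gives a history of $A\cup B$ in time linear in its length.

Start from the single letters and merge the histories two by two. After
$\lceil\log\sigma\rceil$ rounds we have a history of $\Sigma$. In every round the
lists have total length at most $m+\sigma$. \qed
\end{proof}

\section{Simpler Fingerprint Computation}
\label{sec:main}

\subsubsection{Fresh Intervals}

\begin{definition}
An interval $[i,j]$ with $0\leq i\leq j\leq n+1$ is {\em fresh} if it is the
leftmost occurrence of the string $s_i..s_j$, that is, if $j-i+1>\LPF[i]$.
\end{definition}

\begin{lemma}
\label{lem:fresh}
At most $|\LC|$ maximal locations are fresh. The leftmost maximal location of
each fingerprint is one of them.
\end{lemma}
\begin{proof}
Two distinct copies cannot both be fresh. Let $\langle i,j\rangle$ be a maximal
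location of $f$ that is not fresh. An earlier occurrence of $s_i..s_j$ also has
fingerprint $f$, and it extends to a maximal location of $f$ that starts
before~$i$. \qed
\end{proof}

Call a family $\M$ of subintervals of $[1,n]$ {\em admissible} if it contains
every prefix $[1,j]$, is closed under taking larger intervals, and has a
constant-time membership test. The fresh subintervals of $[1,n]$ form such a
family, because an earlier occurrence of a string contains an earlier occurrence
of each of its substrings.

\subsubsection{Sliding the Window}

The algorithm of Figure~\ref{fig:scan} keeps a window $[p+1,j]$ and its alphabet
$W$. The operation $\Flip(\alpha)$ flips $\alpha$ in $W$. In round $j$, the
increasing doubly linked list $R$ holds $0$ and the last position of each letter
of $s_1..s_j$. Its links are $\nxt$ and $\prv$. Both $W$ and the cells of $R$ are
kept in arrays indexed by letters, so every elementary step takes constant time.

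In each round the window first shrinks from the left, as far as $\M$ allows. It
then grows to the left until it contains the next letter or reaches the start of
the text. The two flips in line~8 cancel. Their purpose is to pass through a
parent of $W$ for the trie.

\begin{figure}[htb]
\begin{center}
\fbox{\begin{minipage}{0.93\textwidth}
\begin{tabbing}
10\quad\=\quad\ \=\quad\ \=\kill
{\sc Scan}$(\M)$\\
1\>$p\leftarrow0$;\ \ $W\leftarrow\emptyset$;\ \ $R\leftarrow(0)$\\
2\>{\bf for} $j=1..n$\\
3\>\>{\bf if} $s_j\notin W$ {\bf then} $\Flip(s_j)$\\
4\>\>unlink from $R$ the previous position of $s_j$, if any, and append $j$\\
5\>\>{\bf while} $\nxt(p)<j$ {\bf and} $[\nxt(p)+1,j]\in\M$\\
6\>\>\>$p\leftarrow\nxt(p)$;\ \ $\Flip(s_p)$\\
7\>\>{\bf while} $s_{j+1}\notin W$\\
8\>\>\>$\Flip(s_{\nxt(p)})$;\ \ $\Flip(s_{\nxt(p)})$;\ \ {\bf report} $\langle p+1,j\rangle$\\
9\>\>\>{\bf if} $p=0$ {\bf then} leave the while loop\\
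10\>\>\>$\Flip(s_p)$;\ \ $p\leftarrow\prv(p)$
\end{tabbing}
\end{minipage}}
\end{center}
\caption{Reporting the maximal locations that belong to $\M$.}
\label{fig:scan}
\end{figure}

For instance, the text $abaceabacd$ used in~\cite{BKR} has $25$ maximal
locations. When $\M$ consists of the fresh intervals, the following $17$
locations $\langle i,j\rangle$ are reported.
$$
\begin{array}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
\;j\; & \;1\; & \;2\; & \;3\; & 4 & 5 & 6 & 7 & \;8\; & \;9\; & 10\\
\hline
i & 1 & 2 & 1 & \;4,3,1\; & \;5,4\; & \;5,3\; & \;\mbox{none}\; & 5 & 1 & \;10,9,8,6,1\;\\
\hline
\end{array}
$$

\begin{lemma}
\label{lem:scan}
If $\M$ is admissible, {\sc Scan}$(\M)$ reports exactly the maximal locations in
$\M$, once each. At each report, $W$ is the fingerprint of the location.
\end{lemma}
\begin{proof}
Consider $R$ after line~4, and let $0\leq q<j$. Then $q\in R$ if and only if
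$s_q\notin C(q+1,j)$. Moreover, the positions of $R$ larger than $q$ carry the
letters of $C(q+1,j)$, once each. We claim that at every test of line 5 or~7,
$$
p\in R,\qquad p<j,\qquad W=C(p+1,j),\qquad [p+1,j]\in\M .
$$
A round begins with $W=C(p+1,j-1)$, and with $p=0$ or $s_j\in W$. In both cases
line~4 does not unlink $p$. Line~3 makes $W=C(p+1,j)$, and the window belongs to
$\M$ because it is $[1,1]$ or extends the previous window. Lines 6 and 10 move
$p$ by one cell and flip the one letter that is lost or gained. The window stays
in $\M$ at line~6 by the preceding test, and at line~10 because it grows. This
proves the claim.

A reported interval is therefore in $\M$, and its fingerprint $W$ contains
neither $s_p$ nor $s_{j+1}$. It is reported once, since $p$ decreases in the
second loop.

Conversely, let $\langle q+1,j\rangle\in\M$ be a maximal location, so that
$q\in R$ in round~$j$. While $p<q$ we have $\nxt(p)\leq q<j$, and
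$[\nxt(p)+1,j]$ contains $[q+1,j]$. Hence the first loop ends with $p\geq q$.
While $p\geq q$ we have $W\subseteq C(q+1,j)$, so $s_{j+1}\notin W$. Hence the
second loop reaches $p=q$ and reports the location. \qed
\end{proof}

\begin{lemma}
\label{lem:count}
Any contiguous part of the run with $k$ reports has $O(k+\sigma)$ flips. A
complete run with $K$ reports takes $O(n+K)$ time and $O(\sigma)$ words of
working space.
\end{lemma}
\begin{proof}
Line~8 makes two cancelling flips per report, and we set these aside. Letters are
then inserted only at lines 3 and~10. An insertion at line~10 directly follows a
report with $p>0$. An insertion at line~3 with $j>1$ means that the previous
round ended at line~9, so it directly follows a report with $p=0$. Thus there are
at most $k+1$ insertions. As $|W|\leq\sigma$, there are at most $k+1+\sigma$
deletions. Finally, every iteration of a while loop makes a flip, which gives the
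time bound. \qed
\end{proof}

\subsubsection{Naming the Flips}

We can now prove the main theorem of~\cite{BKR}.

\begin{theorem}
\label{th:main}
All fingerprints of $s$ can be named, and a fingerprint trie built, in
$O(n+|\LC|\log\sigma)$ worst-case time using $O((n+|\LC|)\log n)$ bits.
\end{theorem}
\begin{proof}
Compute $\LPF$ and run {\sc Scan} on the fresh intervals, recording the flips. By
Lemmas~\ref{lem:fresh} and~\ref{lem:scan}, there are at most $|\LC|$ reports and
every fingerprint is the value of $W$ at one of them. Since $\sigma\leq|\LC|$,
Lemma~\ref{lem:count} gives $O(|\LC|)$ flips and $O(n+|\LC|)$ time.
Lemma~\ref{lem:naming} names the successive values of $W$ in
$O(|\LC|\log\sigma)$ time and $O(|\LC|)$ words.

Create a node for the name of $\emptyset$ and for each name that occurs at a
report. Consider the first report of a fingerprint $f$. Between the two flips of
line~8, $W$ was $f\setminus\{s_{\nxt(p)}\}=C(\nxt(p)+1,j)$. This set lies in
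$\F_0$, so its name has a node. Make that node the parent of $f$, with
$a(f)=s_{\nxt(p)}$. \qed
\end{proof}

\section{A Smaller Fingerprint Representation}
\label{sec:query}

\subsection{Overview}

As in~\cite{BKR}, a query climbs the trie by looking up $a(f)$ under a hash value
of $f$, and then compares the letters found with the query. The difference is
that our dictionaries recognize their keys, which makes the climb conclusive.
Identifying a trie node through its hash value and its parent is also the idea
behind the Cuckoo Trie~\cite{ZM}. We keep most keys short by passing collisions
to a further level, a common device in perfect hashing~\cite{MSSZ}.

Put $N=|\F_0|$. We will use the inequalities
\begin{equation}
\label{eq:size}
\sigma^2/2\leq N\leq2^\sigma .
\end{equation}
For the first, suppose that the $k$-th distinct letter of $s$ first appears at
position~$j$. The suffixes of $s_1..s_j$ have $k$ distinct fingerprints. Each
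contains that letter and no letter that first appears later, so different values
of $k$ give different fingerprints. Hence $|\F|\geq1+\cdots+\sigma$.

\subsection{Backtracking Dictionaries}

Fix a fingerprint trie. A set of $\F_0$ is {\em isolated} by $h$ if no other set
of $\F_0$ has the same hash value. A fingerprint is {\em good} for $h$ if both it
and its parent are isolated.

Let $k\geq1$ and let $h$ be a random $\lceil\log(Nk)\rceil$-bit hash function. A
given fingerprint fails to be good with probability at most $2/k$. By Markov's
inequality, with probability at least $1/2$ fewer than $4N/k$ fingerprints fail.
Fix functions $h_1,h_2,h_3$ with this property for $k=\log\sigma$, $k=\sigma$ and
$k=4N$, respectively. Every fingerprint is then good for $h_3$.

For each $f\in\F$, take the least $t$ such that $f$ is good for $h_t$, and store
$a(f)$ under the key $h_t(f)$ in a dictionary $D_t$. The keys of $D_t$ are
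distinct by isolation.

\begin{lemma}
\label{lem:space}
The three functions and the three dictionaries fit in
$N(\log\sigma+\log\log\sigma+O(1))$ bits.
\end{lemma}
\begin{proof}
We may assume $\sigma\geq4$, since otherwise $N$ is bounded. The functions take
$O(\sigma\log N)$ bits, which is $O(N)$ by~(\ref{eq:size}). Now apply
Lemma~\ref{lem:dict}(2). For $D_1$, take $m=N$ and note that $U<2N\log\sigma$.
This gives the stated bound. For $D_2$, take $m=4N/\log\sigma$ and note that
$U<2N\sigma$. This gives $O(m\log\sigma)=O(N)$ bits. For $D_3$, take
$m=4N/\sigma$ and note that $U<8N^2$. This gives $O(m\log N)$ bits, which is
$O(N)$ by~(\ref{eq:size}). \qed
\end{proof}

\subsection{Set Equality Testing}

The following tests are folklore and are also the ones used in~\cite{BKR}.

\begin{lemma}
\label{lem:equal}
Take two lists of $k$ letters, the first without repetitions. Whether the second
is a permutation of the first can be decided:
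\begin{enumerate}
\item in $O(k)$ worst-case time, with a reusable vector of $\sigma$ zero bits and
one pass over the second list;
\item in $O(k)$ expected time, with $O(k)$ words;
\item in $O(k/\epsilon)$ worst-case time, with $O(\sigma^\epsilon)$ words besides
the $O(k)$ words of the linked lists, for any $0<\epsilon<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), set the bits of the first list. Each letter of the second list must find
its bit set, and then clears it. At the end, clear the bits of the first list.
For (2), replace the vector by a hash table.

For (3), write the letters with $\lceil1/\epsilon\rceil$ digits in base
$\lceil\sigma^\epsilon\rceil$, and start with one group of all $2k$ items. For
each digit position, split every group using an array of list heads indexed by
the digit. Only the heads used by the group are initialized and collected, so the
cost is linear in its size. Accept if every final group has exactly one item from
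each list. \qed
\end{proof}

\subsection{Existential Queries}

Given a query $f$, compute the values $h_t(f)$. Then repeat the following step
$|f|$ times. Look up each current value in its dictionary, and reject if all are
absent. Otherwise, take a letter $\alpha$ returned by one of the lookups, write
it down, and update the $t$-th value by an exclusive or with $h_t(\{\alpha\})$,
for every~$t$. At the end, accept if and only if the letters written are a
permutation of~$f$.

\begin{lemma}
\label{lem:exact}
Suppose that each fingerprint is stored in one dictionary, under a hash function
for which it is good. Then the query accepts $f$ if and only if $f\in\F$.
\end{lemma}
\begin{proof}
Let $f\in\F$. At least one lookup succeeds. Any key found belongs to an isolated
fingerprint, which must be $f$ itself. So the step writes $a(f)$ and moves to the
hash values of the parent of $f$. By induction the query reads the path from $f$
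to the root, and accepts.

Conversely, suppose that the query accepts after writing
$\alpha_k,\ldots,\alpha_1$ in this order. Put
$f_i=\{\alpha_1,\ldots,\alpha_i\}$. The letters are distinct and $f_k=f$, so
$\alpha_i$ was found under the key $h_t(f_i)$ for some $t$. We show by induction
that $f_i\in\F_0$, starting from $f_0=\emptyset$. The entry found belongs to a
fingerprint $g$ that is good for $h_t$, with $h_t(g)=h_t(f_i)$ and
$a(g)=\alpha_i$. Removing $\alpha_i$ from both sets gives
$$
h_t(g\setminus\{\alpha_i\})=h_t(f_{i-1}).
$$
The parent of $g$ is isolated and $f_{i-1}\in\F_0$, so these two sets are equal.
Hence $f_i=g\in\F$. \qed
\end{proof}

\noindent
Lemmas~\ref{lem:space}, \ref{lem:equal} and~\ref{lem:exact} give the following.

\begin{theorem}
\label{th:exist}
There is a data structure of $|\F|(\log\sigma+\log\log\sigma+O(1))$ bits that
decides whether $f\in\F$ in $O(|f|)$ worst-case time.
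\end{theorem}

\noindent
Here the $\sigma$-bit vector of Lemma~\ref{lem:equal}(1) is counted in the
structure, and a query needs only $O(1)$ further words. If the structure must be
read-only, items (2) and (3) give the two trade-offs of~\cite[Section~4.3]{BKR}.
By~(\ref{eq:size}), $\sigma$ tends to infinity with $|\F|$, so the size is
$(1+o(1))|\F|\log\sigma$ bits.

\subsection{Report Queries}

An occurrence of the string of a maximal location need not be maximal. We
therefore work with the {\em context} $s_{i-1}..s_{j+1}$ of $\langle i,j\rangle$.
The interior of every occurrence of this context is a maximal location with the
same fingerprint. Let $\M'$ be the family of intervals $[i,j]\subseteq[1,n]$ such
that $[i-1,j+1]$ is fresh. This family is admissible.

\begin{lemma}
\label{lem:context}
The family $\M'$ contains at most $|\LC|+2n$ maximal locations.
\end{lemma}
\begin{proof}
At most $|\LC|$ of them are fresh. If $[i,j]\in\M'$, every longer interval with
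the same sum of endpoints contains $[i-1,j+1]$ and is fresh. So for each value of
$i+j$, at most one member of $\M'$ is not fresh. \qed
\end{proof}

\begin{lemma}
\label{lem:occ}
After $O(n)$ preprocessing time, all occurrences of the string of a given fresh
interval can be listed in time proportional to their number.
\end{lemma}
\begin{proof}
Make each position $q\geq1$ a child of $\src(q)$. Order all lists of children by
decreasing $\LPF$, using one counting sort. Given a fresh interval with start $i$
and length $\ell$, search downwards from $i$, entering only the children $q$ with
$\LPF[q]\geq\ell$. These form a prefix of each list, so the time is linear in the
number of positions reached. Each position reached is an occurrence. Conversely,
an occurrence $q>i$ has $\LPF[q]\geq\ell$. Then $\src(q)$ is an earlier
occurrence, and $q$ is reached by induction. \qed
\end{proof}

\begin{theorem}
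\label{th:report}
There is a data structure of $O((n+|\LC|)\log n)$ bits that lists the maximal
locations of $f$ in $O(|f|+\occ)$ worst-case time. It can be built in
$O(n+|\LC|\log\sigma)$ expected time.
\end{theorem}
\begin{proof}
Build the trie by Theorem~\ref{th:main}. Draw $h=h_3$ until it is injective on
$\F_0$. A trial takes $O(N)$ time, by a traversal of the trie and a radix sort,
and succeeds with probability at least $1/2$. With Lemma~\ref{lem:dict}(1), store
under each key $h(f)$ the letter $a(f)$ and an empty list. Run
{\sc Scan}$(\M')$ while maintaining $h(W)$, and append each reported location to
the list under $h(W)$. By Lemmas~\ref{lem:count} and~\ref{lem:context}, this
takes $O(n+|\LC|)$ time and words.

A query first tests whether $f\in\F$, by Lemma~\ref{lem:exact} with this single
dictionary. If so, for each location in the list of $f$, it finds all occurrences
of the context by Lemma~\ref{lem:occ} and outputs their interiors. Every maximal
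location of $f$ is output exactly once, because its context has exactly one
leftmost occurrence. Every entry of the list yields at least one output, so the
time is $O(|f|+\occ)$. \qed
\end{proof}

\noindent
The construction in~\cite{BKR} also redraws a hash function until it is
injective, so its time bound is an expectation as well.

\section{Computing Fingerprints in Less Space}
\label{sec:less}

Theorem~\ref{th:main} stores all the flips. To avoid this, we name them in
batches and keep only the trie from one batch to the next.

This is possible because a nonempty parent is always reported before its child.
Indeed, let $g=C(\nxt(p)+1,j)$ be the set met in line~8, and suppose that it is
not empty. Then $\langle\nxt(p)+1,j\rangle$ is a maximal location of $g$, since
$\nxt(p)\in R$ and $s_{j+1}\notin g$. Distinct maximal locations of $g$ are
disjoint, so the leftmost one is this one or ends before~$j$. It is fresh, and
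reports within a round come in order of increasing length. In both cases it has
already been reported.

Let $T$ be the trie of $\emptyset$ and the sets reported so far, and let
$t\leq|\F|+1$ be its number of nodes. A batch resumes {\sc Scan} for $t+n$ more
reports, or until it ends. Let $k$ be the number of reports made. Apply
Lemma~\ref{lem:naming} to the concatenation of three lists:
\begin{enumerate}
\item the edge labels along an Euler tour of $T$, which visits every set of $T$
and returns to $\emptyset$;
\item the letters of $W$ at the start of the batch;
\item the flips of the batch.
\end{enumerate}
The nodes of $T$ and the sets met in the batch now have consistent names. Go
through the reports in order. Whenever the name of $W$ has no node yet, create
one and attach it to its parent as in Theorem~\ref{th:main}.

By Lemma~\ref{lem:count} the concatenation has length $O(t+\sigma+k)$. So a batch
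needs $O(n+|\F|)$ words, and naming it takes $O((t+\sigma+k)\log\sigma)$ time.
Every batch but the last has $t+\sigma\leq k$, and the last has
$t+\sigma=O(|\F|)$. The values of $k$ sum to at most $|\LC|$. This proves the
next theorem, which covers both the worst-case and the expected-time bounds
of~\cite{BKR}.

\begin{theorem}
\label{th:less}
A fingerprint trie can be built deterministically in $O(n+|\LC|\log\sigma)$ time
using $O((n+|\F|)\log n)$ bits.
\end{theorem}

\section{Computing Fingerprints with a Monte Carlo Algorithm}
\label{sec:mc}

Following~\cite{BKR}, we can remove the factor $\log\sigma$ by using hash values
as names. Fix a constant $c>0$ and draw a random $b$-bit hash function $h$ with
$b=\lceil(c+4)\log n\rceil$. Since $|\F_0|\leq n^2$, it fails to be injective on
$\F_0$ with probability at most $n^42^{-b}\leq n^{-c}$.

Run the algorithm of Section~\ref{sec:less}, maintaining $h(W)$ and storing with
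each node its hash value. In each batch, obtain the names by radix sorting, in
base $n$, the values of the nodes together with the values taken by $h(W)$. A
batch now costs $O(n+t+k)$, and all batches but the last have $k=t+n$. The total
time is therefore $O(n+|\LC|)$. If $h$ is injective on $\F_0$, the output is
correct. In any case the nodes carry distinct values from $h(\F_0)$, so
$t\leq|\F|+1$ and the time and space bounds hold.

\begin{theorem}
\label{th:mc}
For every constant $c>0$, a fingerprint trie can be built with error probability
at most $n^{-c}$ in $O(n+|\LC|)$ time using $O((n+|\F|)\log n)$ bits.
\end{theorem}

The remaining Monte Carlo bounds of~\cite{BKR} follow by letting $\M$ be the
family of all intervals. Then {\sc Scan} needs no $\LPF$ array, and it lists
$\Loc$ with the hash value of each fingerprint in $O(n+|\Loc|)$ time. One radix
sort groups $\Loc$ by fingerprint, within the same time and
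$O((n+|\Loc|)\log n)$ bits. Alternatively, keeping the nodes in a hash table
keyed by $h$ builds the trie online, in $O(n+|\Loc|)$ expected time and
$O(|\F|\log n)$ bits besides the text.

\end{document}
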